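# An elementary proof of the Baouendi–Huang–Rothschild regularity theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baouendi, Huang and Rothschild proved that a smooth CR map between algebraic hypersurfaces in $\mathbb C^N$ extends holomorphically if the source is connected and holomorphically nondegenerate and the Jacobian is not identically zero. We give a short, self-contained proof that works with Taylor series and uses no extension theory for CR functions. Its main step is a theorem of Radó type: a smooth function whose Taylor series is algebraic at every point outside its zero set is real-analytic and algebraic everywhere.

## 1. Introduction

Throughout, $N\ge2$, as is implicit in [BHR], and *smooth* means $C^\infty$. An *algebraic hypersurface* in $\mathbb C^N$ is a real-analytic real hypersurface contained in the zero set of a nonzero real polynomial. It is *holomorphically nondegenerate* if no nonzero germ of a vector field $\sum b_j(Z)\,\partial/\partial Z_j$ with holomorphic coefficients is tangent to it. The *Jacobian* $J$ of a smooth CR map $H:M\to\mathbb C^N$ is defined on $M$ by
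$$dH_1\wedge\dots\wedge dH_N=J\,dZ_1\wedge\dots\wedge dZ_N .$$

We prove the main theorem of [BHR], which is Theorem 1 there.

**Theorem 1.** *Let $M,M'\subset\mathbb C^N$ be algebraic hypersurfaces, with $M$ connected and holomorphically nondegenerate. Every smooth CR map $H:M\to M'$ with $J\not\equiv0$ extends holomorphically to a neighbourhood of $M$ in $\mathbb C^N$.*

There is no finite type assumption on $M$.

### Previous proofs

The proof in [BHR] combines five substantial results:

- one-sided holomorphic extension of CR functions at points of finite type [BT];
- the reflection principle for essentially finite hypersurfaces [BJT];
- the algebraicity theorem for holomorphic maps [BR];
- Nagano's theorem, to describe the set of points of infinite type;
- Malgrange's theorem on smooth submanifolds of analytic sets [Ma].

Theorem 1 was extended to generic submanifolds of higher codimension by Kojcinovic [K], and to somewhere submersive maps between CR submanifolds by Meylan, Mir and Zaitsev [MMZ]. The proof in [MMZ] uses Tumanov's wedge extension theorem, a meromorphic extension theorem, Zaitsev's algebraicity theorem and Malgrange's theorem. Coupet, Pinchuk and Sukhov [CPS] allow a real-analytic source but require it to be minimal, so their theorem does not contain Theorem 1.

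### What is new

The proofs in [BHR] and [MMZ] first extend $H$ holomorphically at good points, then prove algebraicity, and then propagate it by unique continuation for CR functions. We prove algebraicity first, and only for the formal Taylor series at good points. All the remaining work is done by the following real-variable statement, for which I know no earlier reference.

**Theorem 2.** *Let $\Omega\subset\mathbb R^m$ be open and connected, and let $f:\Omega\to\mathbb C$ be smooth. Suppose that the Taylor series of $f$ is algebraic at every point where $f\ne0$. Then $f$ is real-analytic, and $P(x,f(x))\equiv0$ on $\Omega$ for some nonzero polynomial $P$.*

The resulting proof of Theorem 1 invokes none of the five results above. It needs no analytic discs, no edge-of-the-wedge theorem, and no notion of finite type or essential finiteness. Its tools are the implicit function theorem, Cauchy's estimates, the maximum principle, Baire's theorem and elementary algebra. All references are for credit only.

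Several ingredients are known, and we prove them in full. Lemmas 3 and 5 are standard, and Lemma 4 is a special case of Malgrange's theorem. Proposition 6 is a short version of the Segre variety argument of Webster [W] and Baouendi–Ebenfelt–Rothschild [BER1, BER2]. The use of Baire's theorem is modelled on the Corominas–Sunyer Balaguer characterization of polynomials [CS]. The device of multiplying the equations valid on two sides of a hypersurface comes from [BHR].

## 2. Algebraic power series

A formal series $u\in\mathbb C[[x]]$, $x=(x_1,\dots,x_m)$, is *algebraic* if $P(x,u)=0$ for some nonzero $P\in\mathbb C[x,y]$. By Gauss's lemma, all such polynomials are then multiples of one irreducible polynomial $P$. This *minimal polynomial* is unique up to a constant factor, and it satisfies $P_y(x,u)\neq0$.

For an analytic function on a connected open set, algebraicity of one Taylor series implies that of all of them. We then call the function algebraic.

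**Lemma 3.**

(a) *The algebraic series form a ring closed under differentiation and conjugation of coefficients. If $u\ne0$ and $uv$ are algebraic, so is $v$.*

(b) *If $u$ and $v=(v_1,\dots,v_l)$ are algebraic and $v(0)=0$, then $u\circ v$ is algebraic.*

(c) *Let $v\in\mathbb C[[x]]^m$ be algebraic, with $v(0)=0$ and $\det v'$ a nonzero series. If $u\circ v$ is algebraic, so is $u$.*

(d) *If $A(x,y)$ is an algebraic map with $A(0)=0$ and $A_y(0)$ invertible, then the solution $y=\psi(x)$, $\psi(0)=0$, of $A=0$ is algebraic.*

*Proof.* (a) The elements algebraic over $\mathbb C(x)$ form a field, and $\partial_iu=-P_{x_i}(x,u)/P_y(x,u)$. The claim about conjugation is clear.

(b) Let $P$ be the minimal polynomial of $u$, and let $s=(s_1,\dots,s_l)$ be new variables. The series $u(v(x)+s)$ is a root of the nonzero polynomial $P(v(x)+s,\cdot)$, whose coefficients are algebraic. So it is algebraic. Now set the $s_i$ equal to $0$ one at a time. This preserves algebraicity, because we may first divide the equation by the highest possible power of $s_i$.

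(c) The map $u\mapsto u\circ v$ is injective. Indeed, by the chain rule and $\det v'\neq0$, its kernel is closed under differentiation, and the kernel contains no series with nonzero constant term. The $m+1$ series $v_1,\dots,v_m,u\circ v$ lie in a field of transcendence degree $m$. Hence $P(v,u\circ v)=0$ for some $P\ne0$, and injectivity gives $P(x,u)=0$.

(d) By (c), the inverse of $(x,y)\mapsto(x,A(x,y))$ is algebraic. Evaluate it at $(x,0)$. ∎

**Lemma 4.** *If $f$ is smooth near $0\in\mathbb R^m$ and $P(x,f(x))\equiv0$ for an irreducible polynomial $P$, then $f$ is real-analytic near $0$.*

*Proof.* Write the Taylor series as $\hat f=\sum f_j$, with $f_j$ homogeneous of degree $j$. Its minimal polynomial is $P$, so $P_y(x,\hat f)$ has finite order $k$.

*The series converges.* Put $T=f_0+\dots+f_k$ and write $P(x,T+y)=\sum a_j(x)y^j$. Since $\hat f-T$ has order greater than $k$, the polynomial $a_1=P_y(x,T)$ has order exactly $k$. The equation $\sum a_j(\hat f-T)^j=0$ then shows that $a_0$ has order greater than $2k$. Hence
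$$\Phi(t,x,v)=t^{-2k}\sum_j a_j(tx)\,(t^kv)^j$$
is a polynomial, $\Phi(0,x,0)=0$, and $\Phi_v(0,x,0)$ is the lowest homogeneous part of $a_1$.

Choose $x_0$ with $\Phi_v(0,x_0,0)\ne0$. The series $v=\sum_{j>k}f_j(x)t^{j-k}$, viewed as a formal series in $(t,x-x_0)$, has no constant term and solves $\Phi=0$. By the holomorphic implicit function theorem and uniqueness of the formal solution, it converges near $(0,x_0)$. Cauchy's estimates give $C,\varepsilon>0$ such that
$$|f_j(x_0+x)|\le C^j\qquad(j>k,\ x\in\mathbb C^m,\ |x|\le\varepsilon).$$
For $|\lambda|=1$, homogeneity gives $|f_j(\lambda x_0+x)|=|f_j(x_0+x/\lambda)|\le C^j$. The maximum principle in $\lambda$ gives $|f_j(x)|\le C^j$ for $|x|\le\varepsilon$. So $\hat f$ converges near $0$ to an analytic function $\tilde f$, and $P(x,\tilde f)\equiv0$.

*The sum equals $f$.* Write $P(x,y)-P(x,y')=(y-y')D(x,y,y')$. The smooth function $D(x,f,\tilde f)$ vanishes on the open set $\{f\ne\tilde f\}$. Its Taylor series therefore vanishes at every point of the closure of that set. But its Taylor series at $0$ is $P_y(x,\hat f)\ne0$. Thus $f=\tilde f$ near $0$. ∎

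## 3. Proof of Theorem 2

Call a function *flat* at a point if its Taylor series there is zero. For an irreducible $P\in\mathbb C[x,y]$, taken up to a constant factor, let $S_P\subset\Omega$ be the set of points where $P(x,f(x))$ is flat. The sets $S_P$ are closed. They are pairwise disjoint, by uniqueness of the minimal polynomial.

Let $E_d$ be the union of the $S_P$ with $P$ of total degree at most $d$, so that $E_0=\emptyset$. Let $\mu$ be the vector whose entries are the functions $x^\alpha f^j$ with $|\alpha|+j\le d$. Then $q\in E_d$ exactly when the linear system
$$c\cdot\partial^\beta\mu(q)=0\quad\text{for all }\beta \tag{1}$$
has a solution $c\ne0$. This is a condition on vanishing of minors, so $E_d$ is closed.

Let $G$ be the open set of points near which $f$ satisfies some nontrivial polynomial equation, and put $F=\Omega\setminus G$. We make two observations.

**(i)** *Every connected subset of $G$ lies in a single $S_P$.*

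If $Q(x,f)\equiv0$ on an open set and $Q\neq0$, that set is covered by the finitely many disjoint closed sets $S_P$ with $P\mid Q$. So the minimal polynomial is locally constant on $G$.

**(ii)** *If $B\subset\Omega$ is open and a smooth function $u$ vanishes on $F\cap B$, then $u$ is flat on $F\cap B$.*

We may take $u$ real. By induction it suffices to show that $du=0$ on $F\cap B$. Suppose that $du(p)\ne0$ at some $p\in F\cap B$. In a suitable neighbourhood of $p$, the sets $\{u>0\}$ and $\{u<0\}$ are connected, lie in $G$, and have dense union. By (i) they lie in sets $S_{P_1}$ and $S_{P_2}$. Then $(P_1P_2)(x,f)\equiv0$ near $p$, contradicting $p\in F$.

Now suppose that $F\ne\emptyset$. By hypothesis, $F$ is covered by the closed sets $\{f=0\},E_1,E_2,\dots$. By Baire's theorem there is an open ball $B\subset\Omega$ such that $F\cap B$ is nonempty and lies in one of them. If it lies in $\{f=0\}$, then by (ii) it lies in $S_y\subset E_1$. So in every case $F\cap B\subset E_d$ for some $d$.

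Take the least such $d$, choose $p\in(F\cap B)\setminus E_{d-1}$, and shrink $B$ to a ball about $p$ that misses $E_{d-1}$. We claim that $B\subset E_d$. Given $q\in B\setminus F$, let $q'$ be the first point of $F$ on the segment from $q$ to $p$. By (i), the segment $[q,q')$ lies in some $S_P$. Since $S_P$ is closed, it also contains $q'\in E_d$. Hence $\deg P\le d$ and $q\in E_d$.

The minimal polynomial thus has degree exactly $d$ at every $q\in B$, so the solutions of (1) form a line. By Cramer's rule, near $p$ this line is spanned by a smooth vector $c(q)$ with one entry identically $1$. Differentiating (1) gives
$$\partial_ic\cdot\partial^\beta\mu=-\,c\cdot\partial_i\partial^\beta\mu=0\quad\text{for all }\beta .$$
So $\partial_ic$ is a multiple of $c$, and the normalized entry shows that $\partial_ic=0$. Thus $c$ is constant near $p$, and $c\cdot\mu\equiv0$ is a nontrivial polynomial equation for $f$ there. This contradicts $p\in F$.

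Hence $G=\Omega$. By (i), $\Omega=S_P$ for one irreducible $P$, and Lemma 4 shows that $f$ is real-analytic. ∎

## 4. The Taylor series of a CR map

Let $M,M',H$ be as in Theorem 1, and fix $p_0\in M$. Choose complex affine coordinates $Z=(z,w)\in\mathbb C^{N-1}\times\mathbb C$ centred at $p_0$ in which $M$ is locally a graph
$$\operatorname{Im}w=\varphi(z,\bar z,\operatorname{Re}w),\qquad d\varphi(0)=0 .$$
The function $\varphi$ is analytic and algebraic. Solving for $\bar w$, we write this equation as
$$\bar w=\theta(Z,\bar z),$$
where $\theta(Z,\chi)$ is holomorphic and algebraic on a polydisc about $0$, and $\theta_w$ has no zeros.

Let $U$ be a small neighbourhood of $p_0$ in $M$, identified with a ball in $\mathbb R^{2N-1}$ by the coordinates $x=(\operatorname{Re}z,\operatorname{Im}z,\operatorname{Re}w)$. On $U$, the functions $Z$ and $\chi=\bar z$ are analytic and algebraic in $x$, and their $2N-1$ differentials are linearly independent. So at any point of $U$ we may write Taylor series in the variables $(Z,\chi)$ instead of $x$. This affects neither convergence nor, by Lemma 3, algebraicity.

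In these variables the CR vector fields $\partial_{\bar z_j}+\theta_{\chi_j}\partial_{\bar w}$ act as $\partial_{\chi_j}$. Therefore the Taylor series of $H$ at $p\in U$ is a formal series $h_p$ in $Z-p$ alone. The Taylor series of $J$ is $\det h_p'$.

Write $\theta_Z$ for the gradient of $\theta$ in $Z$.

**Lemma 5.** *There are multi-indices $\alpha_1,\dots,\alpha_N$ such that*
$$\Delta=\det\big(\partial_\chi^{\alpha_1}\theta_Z,\dots,\partial_\chi^{\alpha_N}\theta_Z\big)\not\equiv0 .$$

*Proof.* Otherwise the vectors $\partial_\chi^\alpha\theta_Z(Z,0)$ have rank less than $N$ over the field of meromorphic germs at $0$. So there is a nonzero holomorphic germ $b(Z)$ with $b(Z)\cdot\partial_\chi^\alpha\theta_Z(Z,0)=0$ for all $\alpha$. This means that $b(Z)\cdot\theta_Z(Z,\chi)\equiv0$. The field $\sum b_j\,\partial/\partial Z_j$ then annihilates $\bar w-\theta(Z,\bar z)$ and is tangent to $M$, a contradiction. ∎

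We regard $\Delta$ as a function on $U$ by setting $\chi=\bar z$. It is analytic, algebraic and not identically zero, so it is nonzero on a dense subset of $U$.

**Proposition 6.** *If $p\in U$ and $\Delta(p)J(p)\ne0$, then $h_p$ is algebraic.*

*Proof.* Translate $p$ and $H(p)$ to $0$, recentre $\theta$ accordingly, and write $h=h_p$. All computations below are with formal series, and a bar on a series conjugates its coefficients. The hypotheses imply that $h'(0)$ is invertible and that
$$\text{the $N$ components of $\theta_Z(0,\chi)$ are linearly independent over $\mathbb C$.}\tag{2}$$

*Step 1: solve for $h$ in terms of $\bar h$.* Like $M$, the hypersurface $M'$ has a local analytic, algebraic defining function $\rho(Y,\bar Y)$, with $\rho_Y(0)\ne0$. Put
$$R(Y,Z,\chi)=\rho\big(Y,\bar h(\chi,\theta(Z,\chi))\big).$$
Taking Taylor series in $\rho(H,\bar H)=0$ gives
$$R(h(Z),Z,\chi)=0.\tag{3}$$

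Since $R$ depends on $Z$ only through $\theta$, differentiating (3) in $Z$ at $Z=0$ gives
$$R_Y(0,0,\chi)\,h'(0)=a(\chi)\,\theta_Z(0,\chi)$$
for a scalar series $a$. At $\chi=0$ the left side is $\rho_Y(0)h'(0)\ne0$, so $a\ne0$. By (2), the components of $R_Y(0,0,\chi)$ are linearly independent. Hence there are multi-indices $\beta_1,\dots,\beta_N$ such that the vectors $\partial_\chi^{\beta_i}R_Y(0)$ form a basis of $\mathbb C^N$.

Write $\zeta=(\chi,\tau)\in\mathbb C^{N-1}\times\mathbb C$. By the chain rule,
$$\partial_\chi^{\beta_i}R=A_i\big(Y,Z,\chi,\Lambda(\chi,\theta(Z,\chi))\big),$$
where $A_i$ is algebraic and $\Lambda(\zeta)$ is a finite list of series of the form $\partial^\nu\bar h(\zeta)-\partial^\nu\bar h(0)$. By (3), these $N$ expressions vanish at $Y=h(Z)$. Their Jacobian matrix in $Y$ is invertible at $0$, so Lemma 3(d) solves the system $A_1=\dots=A_N=0$ for $Y$.

This gives the case $\gamma=0$ of the following identity, and differentiation in $Z$ gives the other cases:
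$$\partial^\gamma h(Z)=\Psi_\gamma\big(Z,\chi,\Lambda_\gamma(\chi,\theta(Z,\chi))\big).$$
Here $\Psi_\gamma$ is algebraic and $\Lambda_\gamma$ is a finite list of the same kind as $\Lambda$.

Since $\theta_w(0)\ne0$, the equation $\theta(z,w,\chi)=\tau$ has an algebraic solution $w=Q(z,\zeta)$ with $Q(0)=0$. Substituting it, we obtain an identity in the independent variables $z,\zeta$:
$$(\partial^\gamma h)(z,Q(z,\zeta))=\Psi_\gamma\big(z,Q(z,\zeta),\chi,\Lambda_\gamma(\zeta)\big).\tag{4}$$

*Step 2: use (4) twice.* Let $\sigma(z)=(z,Q(z,0))$. Setting $\zeta=0$ in (4) shows that every $(\partial^\gamma h)\circ\sigma$ is algebraic. By conjugation, every $(\partial^\gamma\bar h)\circ\bar\sigma$ is algebraic, and hence so is $\Lambda_0\circ\bar\sigma$.

Now set $\gamma=0$ and $\zeta=\bar\sigma(\chi)$ in (4). We find that
$$h(z,\eta(z,\chi))\ \text{ is algebraic, where }\ \eta(z,\chi)=Q(z,\bar\sigma(\chi)).\tag{5}$$

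*Step 3: recover $h$.* The definition of $Q$ gives $\theta(z,\eta(z,\chi),\chi)=\bar Q(\chi,0)$. If $\eta$ were independent of $\chi$, differentiating this in $z_1$ at $z=0$ would give
$$\theta_{z_1}(0,\chi)+\eta_{z_1}(0)\,\theta_w(0,\chi)=0,$$
contrary to (2). This is where we use $N\geq2$.

So there is $\chi^0\in\mathbb C^{N-1}$ such that $\eta(z,t\chi^0)$ depends on $t$. The algebraic map $v(z,t)=(z,\eta(z,t\chi^0))$ then has $\det v'\neq0$ as a series. By (5), $h\circ v$ is algebraic. By Lemma 3(c), so is $h$. ∎

## 5. Proof of Theorem 1

Let $K$ be the closure of $\{J\ne0\}$ in $M$. Take $p_0\in K$, choose $U$ and $\Delta$ as in Section 4, and put $g=\Delta J$. Since $J$ is nonzero on a nonempty open subset of $U$ and $\Delta$ is nonzero on a dense subset, $g\not\equiv0$.

By Proposition 6, the smooth functions
$$g,\ gH_1,\ \dots,\ gH_N$$
have algebraic Taylor series wherever $g\ne0$. They all vanish where $g=0$. By Theorem 2, they are real-analytic and algebraic on all of $U$.

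In particular, the Taylor series of $g$ is nonzero at every point of $U$. This has two consequences.

1. We have $U\subset K$. So the nonempty closed set $K$ is also open, and $K=M$ by connectedness.
2. By Lemma 3(a), each $H_j$ has an algebraic Taylor series at every point of $U$. By Theorem 2 again, $H$ is real-analytic on $U$.

Thus $H$ is real-analytic on $M$. For each $p\in M$, the series $h_p$ therefore converges on some ball $B(p,3r_p)\subset\mathbb C^N$ and agrees with $H$ on $M\cap B(p,3r_p)$.

Suppose that $B(p,r_p)$ meets $B(q,r_q)$, with $r_q\le r_p$. Then $B(q,r_q)\subset B(p,3r_p)$. The holomorphic maps $h_p$ and $h_q$ have the same Taylor series at $q$, so they agree on $B(q,r_q)$. The maps $h_p$ therefore glue to a holomorphic extension of $H$ on $\bigcup_{p\in M}B(p,r_p)$. ∎
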